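\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\spanned}{span}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MTIA}{Main Theorem 1A}
\newtheorem*{MTIB}{Main Theorem 1B}
\newtheorem*{MTII}{Main Theorem 2}
\newtheorem*{MTIII}{Main Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
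\newtheorem*{remark}{Remark}

\title[Minimal $\delta(2)$-ideal Lagrangian submanifolds of arbitrary dimension]{Minimal $\boldsymbol{\delta(2)}$-ideal Lagrangian submanifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dekimpe, Van der Veken and Vrancken attached a minimal totally complex surface in $\HH P^{n-1}$ to a generic minimal $\delta(2)$-ideal Lagrangian submanifold of $\CC^n$, and reversed the construction for $n=3$. We reverse it for every $n\geq3$: we determine exactly which surfaces occur, by a condition of optimal order, and which submanifolds lie over each of them. We then classify the minimal $\delta(2)$-ideal Lagrangian submanifolds of all complex space forms near an arbitrary point, without genericity or integrability assumptions, by $n-1$ holomorphic functions. Finally, we construct complete examples in $\CC^n$ that are not cylinders over surfaces. This answers a question of Dajczer, Kasioumis, Savas-Halilaj and Vlachos.
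\end{abstract}

\maketitle

\section*{Introduction}
By the theorem of Nash, every Riemannian manifold is a submanifold of some Euclidean space, but this says little about the way in which the metric restricts the immersion. Chen's $\delta$-invariants provide such restrictions, in the form of lower bounds for the mean curvature; see \cite{Chen}. The submanifolds that realize one of these bounds at every point are called \emph{ideal}, and their classification is a central problem of the theory.

We study this problem for the first invariant, $\delta(2)$, and for minimal Lagrangian submanifolds $M^n$, $n\geq 3$, of a complex space form $\tilde M^n(4c)$. Such a submanifold is $\delta(2)$-ideal precisely when the kernel of its second fundamental form $h$ has dimension at least $n-2$ everywhere. Where $h\neq0$, the orthogonal complement of the kernel is a distribution of planes
\[
\cD_1=\spanned\{E_1,E_2\},
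\]
with $E_1,E_2$ orthonormal. Earlier classifications restrict either $\cD_1$ or the dimension. Chen, Dillen, Verstraelen and Vrancken \cite{CDVV} treated $\CC P^n$ when $\cD_1$ is integrable. Bolton, Scharlach, Vrancken and Woodward \cite{BSVW,BSV} related the submanifolds in $\CC P^3$ to minimal surfaces in $S^5$. In $\CC^3$ one finds products, cones and twisted cones, see Bryant \cite{Bryant}, whose approach was continued in $\CC^4$ by Ionel \cite{Ionel}. Without the Lagrangian condition, Dajczer and Florit \cite{DF} parametrized the minimal Euclidean submanifolds of this nullity by means of elliptic surfaces.

A surface $N$ in $\HH P^{n-1}$ is \emph{totally complex} if its tangent planes are invariant under a section $J_1$ of the quaternionic structure with $J_1^2=-\mathrm{id}$. We call it \emph{non-K\"ahler} if $J_1$ is not parallel along $N$. Dekimpe, Van der Veken and Vrancken \cite{DVV} introduced the map
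\[
\psi:M^n\to\HH P^{n-1}:p\mapsto[E_1(p)+iE_2(p)]
\]
for $M^n\subset\CC^n$ without totally geodesic points; it depends on a local orientation of $\cD_1$. They proved that its image is a point or a minimal totally complex surface. For $n=3$ they also gave a converse, in terms of surfaces which they call \emph{anti-symmetric}.

Our first goal is a converse in every dimension. Let $\cZ\subset\HH P^{n-1}$ be the submanifold of codimension three formed by the points $[E_1+iE_2]$ with $E_1,E_2\in\CC^n$ orthonormal for the Hermitian product. For totally complex surfaces in $\cZ$, Definition \ref{def:anti} introduces \emph{anti-symmetry of order $k$}. Order zero is no condition, and order one is the anti-symmetry of \cite{DVV}.

\begin{MTIA}
Let $n\geq3$.
\begin{itemize}
\item[(1)] Let $M^n\subset\CC^n$ be a minimal $\delta(2)$-ideal Lagrangian submanifold that is not totally geodesic. Then $\cD_1$, and hence locally $\psi$, extends analytically across the totally geodesic points. Near a point where $\de\psi\neq0$, the image of $\psi$ is a minimal non-K\"ahler totally complex surface of $\HH P^{n-1}$, which lies in $\cZ$ and is anti-symmetric of every order.
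\item[(2)] Conversely, every minimal non-K\"ahler totally complex surface of $\HH P^{n-1}$ which lies in $\cZ$ and is anti-symmetric of order $\lfloor n/2\rfloor-1$ is, near each of its points, the image under $\psi$ of such a submanifold.
\item[(3)] For every $n\geq4$, statement \textup{(2)} fails if the order is lowered to $\lfloor n/2\rfloor-2$.
\end{itemize}
\end{MTIA}

The submanifolds over a given surface can be written down as well.

\begin{MTIB}
Let $N$ be a surface as in Main Theorem \textup{1A(2)}. Locally and up to unitary transformations, the minimal $\delta(2)$-ideal Lagrangian submanifolds of $\CC^n$ on which $\psi$ is a submersion to $N$ are exactly the regular open parts of the ruled submanifolds \eqref{eq:fibre}, one for each solution of the linear system \eqref{eq:linear} on $N$. For $n=3$, away from the zeros of $\tilde\nabla J_1$, this system reduces to $\Delta_gu=-4u$.
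\end{MTIB}

These theorems exchange one geometric object for another. The next one solves the local classification problem in terms of free data, and it holds in all complex space forms.

\begin{MTII}
Let $n\geq3$ and $c\in\{0,1,-1\}$. The congruence classes of germs of minimal $\delta(2)$-ideal Lagrangian submanifolds of $\tilde M^n(4c)$ that are not totally geodesic are in one-to-one correspondence with the holomorphic germs
\[
(q,b):(\CC,0)\to\CC\times\CC^{n-2},\qquad q\not\equiv0,
\]
modulo the action of $O(2)\times O(n-2)$ generated by
\[
(q(z),b(z))\mapsto(\zeta^3q(\zeta z),b(\zeta z)R),\qquad (q(z),b(z))\mapsto\bigl(\overline{q(\bar z)},\overline{b(\bar z)}\bigr),
\]
where $|\zeta|=1$ and $R\in O(n-2)$. The base point is totally geodesic if and only if $q(0)=0$.
\end{MTII}

In $\CC P^n$ with $n\geq4$, every $\delta(2)$-ideal Lagrangian submanifold is minimal \cite{BDFV}, so there the theorem needs no minimality assumption.

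Our last result is global. Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite[Corollary 2]{DKSV} proved that a complete minimal Euclidean submanifold $M^n$ with $\dim\ker h\geq n-2$ is a cylinder over a surface if its scalar curvature satisfies $\tau\geq-A\,d^2(\log d)^2$ outside a compact set. Here $A$ is a constant and $d$ is the distance to a fixed point. They asked whether any complete non-cylindrical three-dimensional example exists. We show that there are even Lagrangian ones, and that the exponent of the logarithm is optimal.

\begin{MTIII}
For every $n\geq3$ and $\eta>0$ there is a complete immersed minimal $\delta(2)$-ideal Lagrangian submanifold of $\CC^n$, diffeomorphic to $\R^n$, which is not a cylinder over a surface, has nowhere integrable distribution $\cD_1$, and satisfies $\tau\geq-A\,d^2(\log d)^{2+\eta}$ outside a compact set, for some $A>0$.
\end{MTIII}

Section \ref{sec:prelim} sets up the moving frames and the quaternionic notation. In Section \ref{sec:geodesic} we remove the genericity assumption. Main Theorems 1A and 1B are proved in Section \ref{sec:MT1}, Main Theorem 2 in Section \ref{sec:MT2} and Main Theorem 3 in Section \ref{sec:MT3}. The proofs do not rely on the results of \cite{DVV}.

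\section{Preliminaries}\label{sec:prelim}
Manifolds are connected, and congruence refers to holomorphic isometries.

\subsection{$\delta(2)$-ideal Lagrangian immersions}
Let $W=\CC^n$ if $c=0$, and let $W=\CC^{n+1}$, with a Hermitian form of signature $(n+1,0)$ or $(n,1)$, if $c=1$ or $c=-1$. We write $J$ for the complex structure of $W$ and $(\cdot,\cdot)$ for the real part of the Hermitian form. For $c=\pm1$, a Lagrangian immersion into $\tilde M^n(4c)$ has locally a horizontal lift $f$ to the quadric $(f,f)=c$, unique up to a constant phase \cite{Reck}. For $c=0$, let $f$ be the immersion itself. In all cases the formula of Gauss reads
\[
D_XY=\nabla_XY+h(X,Y)-c\,(X,Y)f.
\]
The cubic form $C=(h(\cdot,\cdot),J\cdot)$ is totally symmetric, and so is $\nabla C$, by the equation of Codazzi.

We complexify the real vector space $W$ with a second imaginary unit $i$, and extend $J$ and $(\cdot,\cdot)$ linearly in $i$. From now on complex scalars and conjugation refer to $i$. For an orthonormal pair $E_1,E_2$ we put
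\[
Z=\tfrac1{\sqrt2}(E_1+iE_2),\qquad\theta=(\de f,Z).
\]

Recall that $\delta(2)=\tau-\inf K$, where $K$ is the sectional curvature and $\tau=\sum_{a<b}K(e_a\wedge e_b)$. A minimal Lagrangian submanifold satisfies $\delta(2)\leq\frac12(n+1)(n-2)c$, with equality at a point if and only if $\dim\ker h\geq n-2$ there \cite{CDVV}. Hence $M^n$ is minimal and $\delta(2)$-ideal if and only if at every point
\begin{equation}\label{eq:cubic}
C=\lambda\theta^3+\bar\lambda\bar\theta^3
\end{equation}
for some orthonormal tangent pair $E_1,E_2$ and some $\lambda\in\CC$. Equivalently, $h(\cdot,Z)=\bar\lambda\bar\theta\,J\bar Z$ and $\ker h$ contains the tangent vectors orthogonal to $E_1,E_2$. For $c=0$ the equation of Gauss gives $\tau=-|\lambda|^2$.

\subsection{Admissible frames}
A \emph{frame} is a tuple $(E_1,\dots,E_n,f)$ in $W$ such that $E_1,\dots,E_n$ are orthonormal for the Hermitian form and, if $c\neq0$, such that $f$ is Hermitian orthogonal to them with $(f,f)=c$. The group $G=U(n)\ltimes\CC^n$, $U(n+1)$ or $U(n,1)$ acts simply transitively on frames. We write a frame as $(Z,\ee)$, with the row $\ee=(E_3,\dots,E_n,f)$.

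Let $I_c=\operatorname{diag}(1,\dots,1,c)$, of size $n-1$, and let $K_c$ be the connected matrix group with Lie algebra
\[
\mathfrak k_c=\left\{\begin{pmatrix}A&v\\-cv^t&0\end{pmatrix}:A\in\mathfrak{so}(n-2),\ v\in\R^{n-2}\right\}.
\]
The orbit $\cQ$ of $o=(0,\dots,0,1)^t$ is an affine space, a sphere or a hyperbolic space of dimension $n-2$. We consider fields of frames satisfying
\begin{equation}\label{eq:frame}
\de Z=i\rho Z+\bar\kappa J\bar Z-\ee I_c\mu^t,\qquad \de\ee=\bar Z\mu+Z\bar\mu+\ee\,\omega.
\end{equation}
Here $\rho$ is a real $1$-form, $\omega$ is a $\mathfrak k_c$-valued $1$-form, and $\kappa$ and the entries of the row $\mu=(\mu_3,\dots,\mu_n,\mu_0)$ are complex $1$-forms. The components of $\de^2Z=0$ and $\de^2\ee=0$ give the integrability conditions
\begin{gather}
\kappa\wedge\mu=0,\label{eq:I0}\\
\de\kappa=-2i\rho\wedge\kappa,\qquad\de\mu=i\rho\wedge\mu-\mu\wedge\omega,\label{eq:I1}\\
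i\,\de\rho=\kappa\wedge\bar\kappa-\mu\wedge I_c\bar\mu^t,\qquad\de\omega+\omega\wedge\omega=I_c(\bar\mu^t\wedge\mu+\mu^t\wedge\bar\mu).\label{eq:I2}
\end{gather}
These are Maurer--Cartan equations for $G$. On a simply connected manifold, each solution therefore comes from a field of frames, unique up to $G$.

A \emph{gauge transformation} is a map $(e^{it},\gamma)$ with values in $G_0=U(1)\times K_c$. It replaces $(Z,\ee)$ by $(e^{it}Z,\ee\gamma)$. Since $\gamma I_c\gamma^t=I_c$, it preserves \eqref{eq:frame}, with new forms
\begin{equation}\label{eq:gauge}
\rho+\de t,\qquad\gamma^{-1}\omega\gamma+\gamma^{-1}\de\gamma,\qquad e^{-2it}\kappa,\qquad e^{it}\mu\gamma.
\end{equation}

\begin{definition}
A field of frames on a Riemann surface $\Sigma$ is \emph{admissible} if it satisfies \eqref{eq:frame} with $\kappa$ and $\mu$ of type $(1,0)$.
\end{definition}

For cones in $\CC^3$, admissible frames correspond to the primitive maps studied by McIntosh \cite{McI}.

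\begin{lemma}\label{lem:ruled}
Let $(Z,\ee)$ be admissible. On the set where $\mu y\neq0$, the map
\[
F:\Sigma\times\cQ\to W:(z,y)\mapsto\ee(z)y
\]
defines a minimal $\delta(2)$-ideal Lagrangian immersion. Its totally geodesic points lie over the zeros of $\kappa$, and elsewhere $\cD_1=\spanned\{E_1,E_2\}$.
\end{lemma}

\begin{proof}
We have $\de F=\bar Z\mu y+Z\bar\mu y+\ee(\omega y+\de y)$, so $F$ is an immersion exactly where $\mu y\neq0$. Write locally $y=\gamma(y)o$ with $\gamma(y)\in K_c$. The frame $(Z,\ee\gamma)$ on $\Sigma\times\cQ$ satisfies \eqref{eq:frame}, its last vector is $F$, and its first $n$ vectors span the tangent space. Thus $F$ is Lagrangian, or the horizontal lift of a Lagrangian immersion. Moreover $\theta=\mu y$, and \eqref{eq:frame} gives \eqref{eq:cubic} with $\kappa=\lambda\theta$.
\end{proof}

\subsection{Totally complex surfaces in the quaternionic projective space}
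Let $c=0$ and $V=W\otimes_\R\CC$. As in \cite{DVV}, the operators $i$ and $jY=J\bar Y$ turn $V$ into $\HH^n$. We use the Hermitian product $\langle Y,U\rangle=(Y,\bar U)$ and the complex symplectic form
\[
\Omega(Y,U)=(Y,JU)=\langle Y,jU\rangle.
\]
For a unit vector $Z$, the point $[Z]$ lies in $\cZ$ if and only if
\begin{equation}\label{eq:Z}
(Z,Z)=(Z,J\bar Z)=0.
\end{equation}
This says that $(\cdot,\cdot)$ vanishes on $\HH Z$, so it does not depend on the representative.

Let $(N,J_1)$ be a totally complex surface, with local complex coordinate $z=z_1+iz_2$. A local lift $Z$ to the unit sphere identifies $T\HH P^{n-1}|_N$ with the horizontal space $(\HH Z)^\perp$. We choose it so that $J_1$ becomes $i$, which determines it up to a factor $e^{it}$. Then
\begin{equation}\label{eq:dZ}
\de Z=i\rho Z+\bar\kappa\,jZ+X\de z,
\end{equation}
where $X\neq0$ is horizontal, $\rho=\rho'\de z+\rho''\de\bar z$ is real and $\kappa=\kappa'\de z+\kappa''\de\bar z$. The Levi-Civita connection of $\HH P^{n-1}$ is $\tilde\nabla Y=\hor(\de Y)-(i\rho+\bar\kappa j)Y$. In particular $\tilde\nabla J_1=2i\bar\kappa j$, so $N$ is non-K\"ahler if and only if $\kappa\not\equiv0$. The next lemma is a form of the twistorial criterion for minimality, compare \cite{ES}.

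\begin{lemma}\label{lem:minimal}
The surface $N$ is minimal if and only if $\kappa$ has type $(1,0)$. In that case $\hor X_{\bar z}=i\rho''X$.
\end{lemma}

\begin{proof}
The horizontal part of $Z_{z\bar z}=Z_{\bar zz}$ is $\hor X_{\bar z}=i\rho''X-\overline{\kappa''}jX$. The parametrization is conformal, and its tension field is
\[
\tilde\nabla_{\partial_{z_1}}X+\tilde\nabla_{\partial_{z_2}}(iX)=2\bigl(\hor X_{\bar z}-i\rho''X-\overline{\kappa''}jX\bigr)=-4\overline{\kappa''}jX.\qedhere
\]
\end{proof}

Suppose now that $N\subset\cZ$. Then $Z,J\bar Z,\bar Z,JZ$ are orthonormal. Their orthogonal complement $\cH$ has complex rank $2(n-2)$, it is invariant under $J$ and conjugation, and $\Omega$ is non-degenerate on it. Differentiating \eqref{eq:Z} gives $(X,Z)=(X,J\bar Z)=0$, so $X\in\cH$. In this context $\nabla$ denotes the connection on $\cH$ obtained by projecting $\de$. For a section $Y$ of $\cH$, equation \eqref{eq:dZ} gives
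\begin{equation}\label{eq:dY}
\de Y=\nabla Y-\bigl((Y,X)\bar Z+\Omega(Y,X)J\bar Z\bigr)\de z-\bigl((Y,\bar X)Z+\Omega(Y,\bar X)JZ\bigr)\de\bar z.
\end{equation}

\begin{definition}\label{def:anti}
Put $X_a=\nabla_z^aX$. A totally complex surface in $\cZ$ is \emph{anti-symmetric of order $k$} if $\Omega(X_a,X_b)=0$ for $0\leq a,b\leq k$, that is, if the complex span of $X_0,\dots,X_k$ is orthogonal to its image under $j$.
\end{definition}

This does not depend on $z$ or $Z$. Nor does it depend on the sign of $J_1$, whose reversal replaces $(Z,z,X_a)$ by $(jZ,\bar z,jX_a)$.

\begin{remark}
Let $N$ be minimal, take $J_2=j$, and let $Y_1,Y_2,Y_3$ be tangent vectors with $\de z(Y_a)=y_a$. The formula for $\tilde\nabla$ shows that the second fundamental form of $N$ satisfies
\[
g(h(Y_1,Y_2),J_2Y_3)=\re\bigl(\Omega(X_1,X)y_1y_2y_3-|X|^2\,\overline{\kappa'y_1y_2}\,y_3\bigr),
\]
and $J_3=ij$ gives the imaginary part. So order one means that these forms are anti-symmetric in orthogonal $Y_2,Y_3$. This is the sense in which anti-symmetry is used in the normal form in the proof of \cite[Proposition 3.2]{DVV}. That normal form also takes one component of $h$ to have unit length and another to be non-zero. For $n=3$, the conditions that $N$ lies in $\cZ$ and is non-K\"ahler take the place of those two assumptions.
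\end{remark}

\section{Totally geodesic points}\label{sec:geodesic}
In this section we show that Lemma \ref{lem:ruled} describes a minimal $\delta(2)$-ideal Lagrangian submanifold near every point. For complete three-dimensional Euclidean submanifolds, the nullity foliation was extended across the totally geodesic points in \cite{DKSV}, also by removing a singularity of an elliptic system. The argument below is local and works in every dimension.

\begin{lemma}\label{lem:regular}
Suppose that a Lipschitz field of frames on a disc around $0\in\CC$ satisfies \eqref{eq:frame} almost everywhere, with $\kappa$ and $\mu$ of type $(1,0)$. Near $0$, a Lipschitz gauge transformation which is the identity at $0$ turns it into a real analytic admissible frame.
\end{lemma}

\begin{proof}
Let $\Phi$ be the projection of the frame to $G/G_0$. By \eqref{eq:gauge}, the group $G_0$ acts complex linearly on the values of $(\kappa,\mu)$. These values therefore define an analytic subbundle of $T(G/G_0)$ with a complex structure, which we extend locally to an analytic field of endomorphisms $\mathcal J$ of $T(G/G_0)$. In a chart, the hypothesis reads $\Phi_{z_2}=\mathcal J(\Phi)\Phi_{z_1}$ and $\Phi_{z_1}=-\mathcal J(\Phi)\Phi_{z_2}$. Hence, weakly,
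\[
\Delta\Phi=\mathcal J(\Phi)_{z_2}\Phi_{z_1}-\mathcal J(\Phi)_{z_1}\Phi_{z_2}.
\]
The right-hand side is bounded, so $\Phi$ is of class $C^{1,\alpha}$. It is then smooth by the Schauder estimates, and analytic as a solution of an analytic elliptic system \cite{Morrey}. Compose $\Phi$ with an analytic local section of $G\to G/G_0$ through the given frame at $0$.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $M^n\subset\tilde M^n(4c)$ be a minimal $\delta(2)$-ideal Lagrangian submanifold that is not totally geodesic, and let $p$ be any point of $M^n$. There is an analytic admissible frame on a disc, with $\mu_0(0)\neq0$ and $\kappa\not\equiv0$, whose map $F$ parametrizes a neighbourhood of $p=F(0,o)$. In particular, $\cD_1$ extends analytically to all of $M^n$.
\end{proposition}

\begin{proof}
First work where $h\neq0$. Any orthonormal tangent frame with $E_1,E_2\in\cD_1$ satisfies \eqref{eq:frame}, with $\mu_0=\theta$ and $\kappa=\lambda\theta$. By \eqref{eq:I0}, all entries of $\mu$ are multiples of $\theta$, and by \eqref{eq:I1} the distribution $\ker h=\ker\kappa$ is integrable. Along a leaf we have $\de\ee=\ee\,\omega$, so the leaf is an open part of $\ee\cQ$.

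Being minimal, $M^n$ is analytic. Take normal coordinates $x$ at $p$, and let $C_m$, of degree $m\geq0$, be the first non-zero homogeneous term in the Taylor series of the coefficients of $C$. Taking lowest order terms, we see that $C_m$ is trace-free for the Euclidean metric, that its kernel has codimension at most two at every point, and that its derivative is totally symmetric. Thus $C_m=D^3u$ for a homogeneous harmonic polynomial $u$ of degree $m+3$.

We claim that $u$ depends on two variables only. Work on an open set where $B=D^2u\neq0$. Euler's identity $(m+1)B=C_m(x,\cdot,\cdot)$ gives $\ker C_m\subset\ker B$. As $B$ is trace-free, its rank is at least two, so both kernels are equal and have codimension two. If $T$ is a section of this kernel, differentiating $B(T,\cdot)=0$ gives $B(\partial_YT,\cdot)=-C_m(Y,T,\cdot)=0$. So the kernel is locally constant, and $(m+2)\partial_Tu=B(T,x)=0$ proves the claim. After a rotation, $u=\re(a\zeta^{m+3})$ with $\zeta=x_1+ix_2$ and $a\neq0$.

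Let $\Sigma$ be a small disc around $p$ in the surface $x_3=\dots=x_n=0$. Consider the analytic tensor $\mathcal G=\sum_aA_{Je_a}^2$, the sum of the squared shape operators for an orthonormal tangent basis. By \eqref{eq:cubic}, it equals $|\lambda|^2\Pi$, where $\Pi$ is the orthogonal projection onto $\cD_1$. Along $\Sigma$ its matrix is
\[
\mathcal G=a'|\zeta|^{2m}\Pi_0+\mathcal G',\qquad a'>0,
\]
where $\Pi_0=\operatorname{diag}(1,1,0,\dots,0)$, and $\mathcal G'$ is analytic and vanishes to order at least $2m+1$. The quotient $\mathcal G'/|\zeta|^{2m}$ tends to zero at $p$ and has bounded derivatives. Hence $h\neq0$ on $\Sigma\setminus\{p\}$, and $\Pi=2\mathcal G/\tr\mathcal G$ extends to a Lipschitz map on $\Sigma$ with value $\Pi_0$ at $p$.

Apply the Gram--Schmidt process to $\Pi\partial_{x_1},\Pi\partial_{x_2},(1-\Pi)\partial_{x_3},\dots,(1-\Pi)\partial_{x_n}$. This gives a Lipschitz frame along $\Sigma$, to which the first paragraph applies away from $p$. Since $\theta(p)=\de\zeta/\sqrt2$, the form $\theta\bar\theta$ is a Lipschitz metric on $\Sigma$. By the Korn--Lichtenstein theorem on isothermal coordinates \cite{Chern}, there is a $C^1$ coordinate $z$, centred at $p$, in which $\theta$ has type $(1,0)$. Lemma \ref{lem:regular} now provides an analytic admissible frame with $\mu_0(0)\neq0$ and $\kappa\not\equiv0$. Its map $F$ is an immersion near $(0,o)$.

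It remains to see that $F$ takes values in $M^n$. A small neighbourhood of $p$ in $M^n$ is the zero set of analytic functions on an open subset of $W$. Fix a small ball $\cQ'$ around $o$. For small $z\neq0$, the set $F(z,\cQ')$ contains an open part of the leaf through the point $z$ of $\Sigma$. So these functions vanish on all of $F(z,\cQ')$, and by continuity also on $F(0,\cQ')$.
\end{proof}

\section{Proof of Main Theorem 1A and Main Theorem 1B}\label{sec:MT1}
In this section $c=0$.

\subsection{Proof of Main Theorem 1A}
The main step is to show that finitely many anti-symmetry conditions imply all the others, together with their mixed analogues.

\begin{proposition}\label{prop:isotropy}
Let $N$ be a minimal totally complex surface which lies in $\cZ$ and is anti-symmetric of order $\lfloor n/2\rfloor-1$. Let $\cS_k$ be the module over the smooth functions generated by $X_a$ and $\bar X_a$ for $0\leq a\leq k$. Then $\cS=\bigcup_k\cS_k$ is closed under $\nabla$, and $\Omega$ vanishes on it.
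\end{proposition}

\begin{proof}
The connection $\nabla$ preserves $\Omega$ and commutes with conjugation. By \eqref{eq:dZ} and \eqref{eq:dY}, its curvature is
\begin{equation}\label{eq:curv}
[\nabla_z,\nabla_{\bar z}]Y=(Y,\bar X)X-(Y,X)\bar X+\Omega(Y,\bar X)JX-\Omega(Y,X)J\bar X.
\end{equation}
The $JZ$-component of $Z_{z\bar z}=Z_{\bar zz}$ is $\Omega(X,\bar X)=0$, so $\Omega$ vanishes on $\cS_0$. Assume that it vanishes on $\cS_k$, and put $\cS_{-1}=0$. We first show that
\begin{equation}\label{eq:dbar}
\nabla_{\bar z}X_a\equiv i\rho''X_a\pmod{\cS_{a-1}},\qquad0\leq a\leq k+1.
\end{equation}
For $a=0$ this is Lemma \ref{lem:minimal}. Suppose that it holds up to some $a\leq k$. Its conjugate gives $\nabla_z\bar X_b\in\cS_b$ for $b\leq a$, and so $\nabla_z\cS_{a-1}\subset\cS_a$. Also $[\nabla_z,\nabla_{\bar z}]X_a\in\cS_0$ by \eqref{eq:curv}. Applying $\nabla_z$ to \eqref{eq:dbar} therefore proves it for $a+1$.

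Differentiating $\Omega(X_k,X_b)=0$ and $\Omega(X_k,\bar X_b)=0$ with respect to $z$ now gives
\begin{equation}\label{eq:pair}
\Omega(X_{k+1},X_b)=0\quad(b<k),\qquad\Omega(X_{k+1},\bar X_b)=0\quad(b\leq k).
\end{equation}
Differentiating $\Omega(X_{k+1},\bar X_k)=0$ with respect to $\bar z$ and using \eqref{eq:dbar} gives $\Omega(X_{k+1},\bar X_{k+1})=0$. Hence $\Omega$ vanishes on $\cS_{k+1}$ as soon as the function $\sigma=\Omega(X_{k+1},X_k)$ vanishes.

Suppose that $\sigma\neq0$ on an open set, which we shrink so that the $2k+2$ generators of $\cS_k$ have constant rank. If they are dependent, they satisfy a non-trivial smooth relation. Let $a$ be the largest index occurring in it. After conjugating and shrinking again if necessary, $X_a$ is a multiple of $\bar X_a$ modulo $\cS_{a-1}$. Applying $\nabla_z^{k-a}$ shows that $X_k$ is a multiple of $\bar X_k$ modulo $\cS_{k-1}$. Then \eqref{eq:pair} gives $\sigma=0$, a contradiction. So the generators are independent and span an isotropic subspace of the symplectic space $\cH$. This forces $2k+2\leq n-2$, that is, $k+1\leq\lfloor n/2\rfloor-1$. But for such $k$ we have $\sigma=0$ by hypothesis.

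This completes the induction. In particular \eqref{eq:dbar} holds for all $a$, so $\cS$ is closed under $\nabla$.
\end{proof}

We can now prove Main Theorem 1A.

\begin{proof}
(1) Take the frame of Proposition \ref{prop:structure}. Then $\psi(F(z,y))=[Z(z)]\in\cZ$, and \eqref{eq:frame} has the form \eqref{eq:dZ} with $X\de z=-\sum_{k\geq3}\mu_kE_k$. We have $\de\psi\neq0$ exactly where $X\neq0$, and there $[Z]$ is a totally complex surface. It is minimal by Lemma \ref{lem:minimal}, and non-K\"ahler because the analytic form $\kappa$ is not identically zero. The complex span of $E_3,\dots,E_n$ is a parallel subbundle of $\cH$ which contains $X$ and on which $\Omega$ vanishes. Hence the surface is anti-symmetric of every order.

(2) The minimal surface $N$ is analytic, so we can choose $Z$ analytic on a disc. Along a line segment, expand $X_a$ and $\bar X_a$ in Taylor series with respect to a parallel frame of $\cH$. By Proposition \ref{prop:isotropy}, the coefficients are values of elements of $\cS$ at the centre of the expansion. It follows that the values of $\cS$ form a parallel subbundle of $\cH$. It is the complexification of a real subbundle $\mathcal E$ of $\cH\cap W$, and $J\mathcal E\perp\mathcal E$.

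Let $\mathcal P$ be the orthogonal complement of $\mathcal E\oplus J\mathcal E$ in $\cH\cap W$. It is parallel, and its sections satisfy $\de Y=\nabla Y$ by \eqref{eq:dY}. So $\mathcal P$ is a constant $J$-invariant subspace of $W$. Choose a Lagrangian subspace $\Lambda$ of $\mathcal P$ and put
\begin{equation}\label{eq:D2}
\cD_2=\mathcal E\oplus\Lambda.
\end{equation}
Let $E_3,\dots,E_n$ be an orthonormal frame of $\cD_2$ and let $f=0$. By \eqref{eq:dZ} and \eqref{eq:dY}, the frame $(Z,\ee)$ is admissible, with $\mu_k=-(E_k,X)\de z$ and $\mu_0=0$. Since $X\neq0$, for each $z$ there are points $y$ with $\mu y\neq0$. Lemma \ref{lem:ruled} gives the required submanifold, which is not totally geodesic because $\kappa\not\equiv0$.

(3) Let $r=\lfloor n/2\rfloor\geq2$. Index the coordinates of $\CC^{2r}$ by the $2r$-th roots of unity $\zeta$, and define a quaternionic structure by $(jY)_\zeta=\bar\zeta\,\overline{Y_{-\zeta}}$. The vectors
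\[
Z_a=(2r)^{-1/2}\bigl(\zeta^ae^{\zeta z-\bar\zeta\bar z}\bigr)_\zeta,\qquad a\in\mathbb Z/2r\mathbb Z,
\]
are orthonormal and satisfy
\[
\de Z_a=Z_{a+1}\de z-Z_{a-1}\de\bar z,\qquad jZ_a=(-1)^aZ_{-1-a}.
\]
Identify $\CC^{2r}$, as a quaternionic inner product space, with the quaternionic span $V'\subset V$ of the vectors $e_{2a-1}+ie_{2a}$, $1\leq a\leq r$, where $e_1,\dots,e_n$ is the standard basis of $W$. The form $(\cdot,\cdot)$ vanishes on $V'$. Hence $[Z_0]$ lies in $\cZ$, and $\bar Z_0$ and $JZ_0$ are orthogonal to $V'$.

Since $\de Z_0=-jZ_0\,\de\bar z+Z_1\de z$, the surface $[Z_0]$ is totally complex, minimal and non-K\"ahler, and $X_a=Z_{a+1}$ for $a\leq r-1$. In this range, $\Omega(X_a,X_b)\neq0$ exactly when $a+b=2r-3$. So the surface is anti-symmetric of order $r-2$, but nowhere of order $r-1$. By (1), no open part of it is an image under $\psi$.
\end{proof}

\subsection{Proof of Main Theorem 1B}
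Keep $Z$ and the bundle $\cD_2$ of \eqref{eq:D2}. For a real section $u$ of $\cD_2$ and complex functions $\phi$ and $a$, consider the linear system
\begin{equation}\label{eq:linear}
\nabla_zu=-\phi X,\qquad\de\phi+i\rho\phi+a\kappa=(u,\bar X)\de\bar z,
\end{equation}
in which $u$ determines $\phi$ and $a$. To a solution we attach the ruled map
\begin{equation}\label{eq:fibre}
(z,v)\mapsto a\bar Z+\bar aZ+J(u+\phi Z+\bar\phi\bar Z)+v,\qquad v\in\cD_2(z).
\end{equation}
Recovering a ruled submanifold from a linear problem in this way is in the spirit of \cite{DF}.

\begin{proof}
Modulo $\cD_2$, every map $f$ from the disc to $W$ can be written uniquely as $a\bar Z+\bar aZ+J(u+\phi Z+\bar\phi\bar Z)$. By \eqref{eq:dZ} and \eqref{eq:dY}, the components of $\de f$ along $J\cD_2$ and $JZ$ are
\[
J(\nabla u+\phi X\de z+\bar\phi\bar X\de\bar z)\qquad\text{and}\qquad\bigl(\de\phi+i\rho\phi+a\kappa-(u,\bar X)\de\bar z\bigr)JZ.
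\]
So $(Z,E_3,\dots,E_n,f)$ satisfies \eqref{eq:frame} if and only if \eqref{eq:linear} holds. The frame is then admissible, by \eqref{eq:I0} and because $\kappa\neq0$ on a dense set. By Lemma \ref{lem:ruled}, each solution gives a submanifold of the required kind, regular on a dense open part of every ruling. Different solutions give different families of rulings.

Conversely, let $\psi$ be a submersion from $M^n$ to $N$, and take a frame $(\hat Z,\hat\ee)$ for $M^n$ as in Proposition \ref{prop:structure}. We identify its disc with an open part of $N$. The tangent planes of $N$ determine $J_1$ up to sign. Passing from $M^n$ to $JM^n$, and from $\hat Z$ to $j\hat Z$, reverses this sign and preserves the image. So we may assume that $\hat Z=Z$. The span of $\hat E_3,\dots,\hat E_n$ is parallel and its complexification contains $X$, so it contains $\mathcal E$. The orthogonal complement of $\mathcal E$ in it is a parallel, hence constant, Lagrangian subspace of $\mathcal P$. A unitary transformation of $\mathcal P$ maps it to $\Lambda$, after which the first paragraph applies to $\hat f$.

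Finally, where $\kappa\neq0$, the $(1,0)$-part of the second equation in \eqref{eq:linear} only defines $a$. By Lemma \ref{lem:minimal}, the system is there equivalent to
\[
\nabla_zu\in\CC X,\qquad\nabla_{\bar z}\nabla_zu=-(u,\bar X)X.
\]
For $n=3$, the bundle $\cD_2$ is spanned by the parallel section $E_3$. Identifying $u$ with its coefficient, we are left with $u_{z\bar z}=-|X|^2u$. This is $\Delta_gu=-4u$, since the metric of $N$ is $g=|X|^2|\de z|^2$.
\end{proof}

\section{Proof of Main Theorem 2}\label{sec:MT2}
We solve \eqref{eq:I1} and \eqref{eq:I2} by power series. The free data are the analogue of the normalized potentials of Dorfmeister, Pedit and Wu \cite{DPW}, and the idea of reading them off on the curve $\bar z=0$ is due to Wu \cite{Wu}. We will not need loop groups.

\begin{proposition}\label{prop:data}
Consider the analytic germs at $0\in\CC$ of solutions of \eqref{eq:I1} and \eqref{eq:I2}, with $\kappa$ and $\mu$ of type $(1,0)$, modulo analytic gauge transformations which are the identity at $0$. They correspond bijectively to the germs of holomorphic $\CC^n$-valued $1$-forms $\varphi(z)\de z$, in a way that does not depend on the coordinate. Moreover $(\kappa,\mu)=\varphi\,\de z$ at $0$, and $\kappa\equiv0$ if and only if the first component of $\varphi$ vanishes identically.
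\end{proposition}

\begin{proof}
Write $(\kappa,\mu)=\phi\,\de z$ and $\mathcal A=(\rho,\omega)$. The equations have the form
\[
\phi_{\bar z}=\phi\cdot\mathcal A(\partial_{\bar z}),\qquad\de\mathcal A+\mathcal A\wedge\mathcal A=iB(\phi,\bar\phi)\,\de z\wedge\de\bar z,
\]
where the dot and $B$ are constant bilinear maps, and $B(\phi,\bar\phi)$ lies in the real Lie algebra of $G_0$. Parallel transport along the rays from $0$ gives a unique analytic gauge transformation, equal to the identity at $0$, after which $\mathcal A$ vanishes on $z\partial_z+\bar z\partial_{\bar z}$. In this \emph{radial gauge}, $\mathcal A=i\chi\,(z\,\de\bar z-\bar z\,\de z)$ with $\chi$ real and analytic. Then $\mathcal A\wedge\mathcal A=0$, and the equations become
\begin{equation}\label{eq:radial}
\phi_{\bar z}=iz\,\phi\cdot\chi,\qquad2\chi+z\chi_z+\bar z\chi_{\bar z}=B(\phi,\bar\phi).
\end{equation}
Let $\varphi(z)$ be the sum of the terms of the Taylor series of $\phi$ that do not contain $\bar z$. Define linear operators on power series by
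\[
S(z^a\bar z^b)=\frac{z^a\bar z^b}{a+b+2},\qquad T(z^a\bar z^b)=\frac{z^{a+1}\bar z^{b+1}}{b+1}.
\]
Then \eqref{eq:radial} is equivalent to $\chi=SB(\phi,\bar\phi)$, which is automatically real, together with
\begin{equation}\label{eq:fixed}
\phi=\varphi+iT\bigl(\phi\cdot SB(\phi,\bar\phi)\bigr).
\end{equation}
Since $T$ raises degrees, \eqref{eq:fixed} has exactly one formal solution for each $\varphi$. For the submultiplicative norm $\|\sum\phi_{ab}z^a\bar z^b\|=\sum|\phi_{ab}|\epsilon^{a+b}$ we have $\|S\|\leq1$ and $\|T\|\leq\epsilon^2$. If $\varphi$ converges and $\epsilon$ is small, the right-hand side of \eqref{eq:fixed} is thus a contraction of the ball $\|\phi-\varphi\|\leq1$, and the solution converges. This proves the bijection. The first component of $\phi$ satisfies a homogeneous linear equation in $\bar z$ by itself, which gives the assertion about $\kappa$.

Now regard $z$ and $\bar z$ as independent complex variables. The curve $\Gamma=\{\bar z=0\}$ is the same for all holomorphic coordinates centred at $0$. In the radial gauge of any such coordinate, $\mathcal A$ pulls back to zero on $\Gamma$ and $(\kappa,\mu)$ pulls back to $\varphi\,\de z$. By \eqref{eq:gauge}, the transformation between two radial gauges is constant on $\Gamma$, hence the identity there. So $\varphi\,\de z$ does not depend on the coordinate.
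\end{proof}

Main Theorem 2 follows by combining this with Proposition \ref{prop:structure}.

\begin{proof}
A \emph{marking} of a germ $(M^n,p)$ is an orthonormal basis of $T_pM^n$ whose first two vectors span the extended distribution $\cD_1$. Any two markings are related by $O(2)\times O(n-2)$. This group acts on admissible frames by
\begin{equation}\label{eq:marking}
(Z,\ee)\mapsto(\bar\zeta Z,\ee\operatorname{diag}(R,1))\qquad\text{and}\qquad(Z,\ee)\mapsto(\bar Z,\ee),
\end{equation}
where the second operation reverses the complex structure of the disc. By Proposition \ref{prop:structure} and Lemma \ref{lem:ruled}, the marked germs are therefore exactly those given by analytic admissible frames with $\mu_0(0)\neq0$ and $\kappa\not\equiv0$, the marking being the frame at $0$.

Suppose that two such frames give the same marked germ. Both discs are the local leaf space of $\cD_1^\perp$, so they are identified by an analytic diffeomorphism. At corresponding points the frames are adapted to $\cD_1$ and based on the same leaf, so they differ by an analytic gauge transformation which is the identity at $0$. The diffeomorphism is holomorphic by \eqref{eq:gauge}, because $\mu\neq0$ has type $(1,0)$ on both discs. Conversely, such changes do not affect the marked germ.

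By Proposition \ref{prop:data}, the congruence classes of marked germs thus correspond to the forms $\varphi\,\de z$ whose first component is not identically zero and whose last component does not vanish at $0$, up to a change of coordinate. There is exactly one coordinate centred at $0$ in which the last component is $\de z$. In it,
\[
\varphi=(q,b,1),
\]
with $q\not\equiv0$ and $b$ arbitrary. The point $p$ is totally geodesic if and only if $\kappa(0)=q(0)\de z$ vanishes.

The first operation in \eqref{eq:marking} replaces $(q,b,1)\de z$ by $(\zeta^2q,\bar\zeta bR,\bar\zeta)\de z$. The new normalized coordinate is $\bar\zeta z$, and the new data are $(\zeta^3q(\zeta z),b(\zeta z)R)$. The second operation conjugates $\kappa$, $\mu$ and $z$. This is the action in the statement.
\end{proof}

\section{Proof of Main Theorem 3}\label{sec:MT3}
Our examples are twisted cones in the sense of \cite{Bryant}. The difficulty is to find a complete base surface on which the twisting function stays away from zero. We obtain it by perturbing a complete holomorphic curve in $\CC^2$, whose derivative is supplied by the following result. Below, $\mathbb D$ is the unit disc, and $\lesssim$ and $\asymp$ denote inequality and equality up to positive constant factors.

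\begin{theorem}[{Abakumov--Doubtsov \cite[Theorem 1.2]{AD}}]\label{thm:AD}
Let $w:[0,1)\to(0,\infty)$ be continuous, non-decreasing and unbounded, and suppose that $\log w(t)$ is a convex function of $\log t$. Then there is a holomorphic map $s:\mathbb D\to\CC^2$ with $|s(z)|\asymp w(|z|)$.
\end{theorem}

We put
\[
\alpha=\frac12+\frac\eta4,\qquad\delta=1-|z|,\qquad L=L_0-\log\delta,\qquad\ell=L^{1/2}(\log L)^\alpha,\qquad w=\frac1{\delta\ell}.
\]
For a large constant $L_0$, the function $\log w$ is increasing and convex in $L$, and $L$ is convex in $\log|z|$. So Theorem \ref{thm:AD} applies to $w$.

\begin{proposition}\label{prop:Tz}
There are smooth real functions $U,\beta$ and a holomorphic function $Q$ on $\mathbb D$ such that $e^U\asymp w^2$, $1\leq\beta\leq2$ and
\begin{equation}\label{eq:Tz}
U_{z\bar z}=|Q|^2e^{-2U}-e^U,\qquad\beta_{z\bar z}=-e^U\beta.
\end{equation}
\end{proposition}

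\begin{proof}
Consider the Green potential
\[
Pv(z)=\frac2\pi\int_{\mathbb D}\log\left|\frac{1-\bar\xi z}{z-\xi}\right|v(\xi)\,\de A(\xi),
\]
which satisfies $(Pv)_{z\bar z}=-v$, and put $\|v\|_*=\sup P|v|$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm. The potential of a non-negative radial function is largest at $0$, so
\[
\|w^2\|_*=4\int_0^1t\log(1/t)\,w(t)^2\,\de t\leq4\int_{L_0}^\infty\frac{\de L}{L(\log L)^{2\alpha}}<\infty.
\]
We also need a standard estimate of Carleson type. Let $v$ be a smooth function with values in the Hermitian matrices, with $m=\|v\|_*<\infty$. The function $\Psi=m^2-|Pv|^2+2mP|v|$ takes values in $[0,3m^2]$ and satisfies $-\Psi_{z\bar z}\geq2|(Pv)_z|^2$. A non-negative superharmonic function dominates the potential of its Riesz measure. Hence
\begin{equation}\label{eq:Carleson}
|Pv|\leq\|v\|_*,\qquad\bigl\||(Pv)_z|^2\bigr\|_*\leq\tfrac32\|v\|_*^2.
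\end{equation}

Let $s$ be $\epsilon$ times the map of Theorem \ref{thm:AD}, written as a column, with $\epsilon>0$ small. We solve
\begin{equation}\label{eq:H}
H_{z\bar z}=\mathcal N(H),\qquad\mathcal N(H)=H_{\bar z}H^{-1}H_z+(s^*Hs)H-2Hss^*H,
\end{equation}
for a positive definite Hermitian $2\times2$ matrix $H$. Note that $\mathcal N(H)$ is Hermitian and that $\||s|^2\|_*\lesssim\epsilon^2$. If $\|v\|_*,\|v'\|_*\leq\epsilon\leq\frac12$, then \eqref{eq:Carleson} and the Cauchy--Schwarz inequality give
\[
\|\mathcal N(I+Pv)\|_*\lesssim\epsilon^2,\qquad\|\mathcal N(I+Pv)-\mathcal N(I+Pv')\|_*\lesssim\epsilon\|v-v'\|_*,
\]
with constants independent of $\epsilon$. For small $\epsilon$, the smooth functions $v_0=0$ and $v_{k+1}=-\mathcal N(I+Pv_k)$ therefore satisfy $\|v_k\|_*\leq\epsilon$, and $\|v_{k+1}-v_k\|_*$ decreases geometrically. By \eqref{eq:Carleson}, the sequence $I+Pv_k$ converges uniformly and in $W^{1,2}_{\mathrm{loc}}$. Its limit $H$ is a continuous weak solution of \eqref{eq:H} with $|H-I|\leq\epsilon$. Continuous weak solutions of such systems, whose right-hand side is smooth and quadratic in the gradient, are smooth \cite[Chapter 8]{LU}.

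Put $e^U=s^*Hs$, so that $e^U\asymp w^2$. Equation \eqref{eq:H} reads
\[
(H^{-1}H_z)_{\bar z}=e^UI-2ss^*H.
\]
Taking the trace shows that $\log\det H$ is harmonic. Its absolute value is dominated by a multiple of the Green potential of $\sum_k|v_{k+1}-v_k|$, so it vanishes, and $\det H=1$.

Let $\hat s=s_z+H^{-1}H_zs$. Then $\hat s_{\bar z}=-e^Us$, so $Q=\det(s,\hat s)$ is holomorphic. Moreover $(e^U)_z=s^*H\hat s$ and $(e^U)_{z\bar z}=\hat s^*H\hat s-e^{2U}$. Since $\det H=1$, the Gram determinant $e^U\hat s^*H\hat s-|s^*H\hat s|^2$ equals $|Q|^2$. This gives the first equation in \eqref{eq:Tz}.

Finally, $\|e^U\|_*\leq\frac12$ for small $\epsilon$. The Neumann series then solves $\beta=1+P(e^U\beta)$ with $1\leq\beta\leq2$, and $\beta$ is a smooth solution of the second equation.
\end{proof}

We conclude with the proof of Main Theorem 3.

\begin{proof}
First let $n=3$, and define on $\mathbb D$
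\begin{gather*}
\kappa=Qe^{-U}\de z,\qquad\mu=(1,i\beta)\,e^{U/2}\de z,\qquad i\rho=\tfrac12(\bar\partial U-\partial U),\\
\omega=\begin{pmatrix}0&\vartheta\\0&0\end{pmatrix},\qquad\vartheta=i(\bar\partial\beta-\partial\beta).
\end{gather*}
These forms satisfy \eqref{eq:I0} and \eqref{eq:I1}, and for $c=0$ the equations \eqref{eq:I2} are exactly \eqref{eq:Tz}. So they come from an admissible frame. Since $t+i\beta\neq0$ for real $t$, Lemma \ref{lem:ruled} shows that $F=f+tE_3$ is a minimal $\delta(2)$-ideal Lagrangian immersion of all of $\mathbb D\times\R$. Its metric and scalar curvature are
\[
2(t^2+\beta^2)e^U|\de z|^2+(\de t+\vartheta)^2,\qquad\tau=-\frac{|Q|^2e^{-3U}}{t^2+\beta^2}.
\]
As $\beta\geq1$, the distance $d$ from $(0,0)$ to $(z,t)$ satisfies
\begin{equation}\label{eq:distance}
d\gtrsim\int_0^{|z|}w=\int_{L_0}^L\frac{\de L}{\ell}\geq\frac{L-L_0}{\ell},
\end{equation}
and this tends to infinity as $|z|\to1$. A path of finite length thus stays over a compact part of $\mathbb D$. There $\vartheta$ is bounded, so $t$ is bounded along the path as well. Hence the metric is complete.

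If $Q$ vanished identically, then by \eqref{eq:Tz} the metric $e^U|\de z|^2$ on $\mathbb D$ would be complete with constant positive curvature, which is impossible. So $F$ is not totally geodesic. The distribution $\cD_1=\ker(\de t+\vartheta)$ is nowhere integrable, because $\de\vartheta=-2i\beta e^U\de z\wedge\de\bar z\neq0$. In particular, $F$ is not a cylinder over a surface.

To bound $\tau$, fix $z_0$, and let $\delta$, $\ell$ and $w$ denote the values at $z_0$. On the disc of radius $\delta/2$ around $z_0$, the function $U-2\log w$ is bounded independently of $z_0$. Integrate the first equation of \eqref{eq:Tz} against a rescaled cut-off function supported in this disc and equal to $1$ on the concentric disc of radius $\delta/4$. This gives
\[
\int_{|z-z_0|<\delta/4}|Q|^2e^{-2U}\,\de A\lesssim1+\delta^2w^2\lesssim1.
\]
By the mean value inequality, $|Q(z_0)|^2\lesssim w^4/\delta^2$, and hence $|\tau|\lesssim(\delta w)^{-2}=\ell^2$. On the other hand, \eqref{eq:distance} gives $2+d\gtrsim L^{1/2}(\log L)^{-\alpha}$, so that $\log L\lesssim\log(2+d)$. Therefore
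\[
|\tau|\lesssim\ell^2\lesssim(2+d)^2\bigl(\log(2+d)\bigr)^{4\alpha}
\]
everywhere, and $4\alpha=2+\eta$. For $n>3$, the product with $\R^{n-3}\subset\CC^{n-3}$ has all the required properties.
\end{proof}

\end{document}
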